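\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalphabetic}{Theorem}
\renewcommand{\thetheoremalphabetic}{\Alph{theoremalphabetic}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareTextFontCommand{\term}{\bfseries\em}

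\begin{document}

\title{Galois groups and solvability by radicals of\\ vertically parametrized systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Galois groups of square vertically parametrized systems with arbitrary coefficient matrices and arbitrary exponents. For a fixed number of monomials, we prove that their nonabelian composition factors are alternating, with finitely many exceptions. If the system is neither lacunary nor triangular and has sufficiently many zeros, then the Galois group permutes blocks of bounded size as the alternating or symmetric group, so the system is not solvable by radicals. This extends Esterov's Abel--Ruffini theorem from sparse to vertically parametrized systems, up to exceptions that we show to be unavoidable.
\end{abstract}

\maketitle

\section{Introduction}

Once a parametric polynomial system is known to have finitely many zeros, the next question is how they depend on the parameters. The basic invariant is the Galois group, formed by the permutations of the zeros that arise from loops in parameter space. It decides whether the zeros can be expressed by radicals and whether the system decomposes into simpler ones \cite{BRSY21}, and it underlies numerical solving by monodromy \cite{DHJ19}. For \term{freely parametrized systems}, whose coefficients vary independently on fixed supports, Esterov proved that the group is the full symmetric group unless the supports are lacunary or triangular \cite{Est19}.

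In applications, the coefficients are usually dependent. A square \term{vertically parametrized system} (or \term{vertical system}) with $m$ monomials has the form
\[F=C(a\star x^M)\in\CC[a_1,\ldots,a_m,x_1^\pm,\ldots,x_n^\pm]^n,\]
where $C\in\CC^{n\times m}$ has rank $n$, the columns of $M\in\ZZ^{n\times m}$ are exponent vectors, and $\star$ is the componentwise product. An example is
\[\left(\begin{array}{l}
a_1+a_2x_1^p+a_3x_2^q+a_4x_1x_2\\[0.2em]
a_2x_1^p+2a_3x_2^q+3a_4x_1x_2
\end{array}\right).\]
These systems are also called engineered complete intersections \cite{Est24}. Feliu, Henriksson and Pascual-Escudero \cite{FHP25} characterized when $F$ has zeros in $(\CC^*)^n$ for generic $a$, and a combinatorial form of this criterion is given in \cite{CK26}. We always assume that it holds, and write $D$ for the generic number of zeros, which is computed tropically in \cite{FHHRST26}. The incidence variety is irreducible \cite{FHP25}, so the Galois group is transitive. To our knowledge, no further general restriction on this group was known.

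Esterov's theorem is false for vertical systems. Every finite primitive permutation group is the group of some step in the solution of some vertical system (Example~\ref{ex:all_groups}). Our first result shows that this variety of groups disappears when the number of monomials is fixed, however large the exponents are and however special the matrix $C$ is.

\begin{theoremalphabetic}[Theorem~\ref{thm:composition}]\label{thmA}
For every $m$ there is a constant $c(m)$ with the following property. Every nonabelian composition factor of the Galois group of a square vertical system with $m$ monomials is an alternating group or has order at most $c(m)$.
\end{theoremalphabetic}

To describe the group itself, we exclude two ways in which a system can decompose. Split $\{1,\ldots,m\}$ into the connected components of the column matroid of $C$.
\begin{itemize}
\item We call $F$ \term{lacunary} if the differences of columns of $M$ in the same component generate a proper sublattice of $\ZZ^n$.
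\item We call $F$ \term{triangular} if, for some $\lambda\in\ZZ^m$ outside the $\QQ$-span of the rows of $M$ and the indicator vectors of the components, the curve
\begin{equation}\label{eq:curve}
\{(t,x)\in(\CC^*)^{1+n}: C(a\star t^\lambda\star x^M)=0\}
\end{equation}
is reducible for generic $a$.
\end{itemize}
The typical reason for triangularity is a square subsystem that has several zeros and does not involve $t$. By Khovanskii's irreducibility theorem \cite{Kho16}, the freely parametrized systems in Esterov's theorem are neither lacunary nor triangular in this sense. Irreducibility of systems such as \eqref{eq:curve} is studied in \cite{Zhi24}.

\begin{theoremalphabetic}[Theorem~\ref{thm:abel}]\label{thmB}
For every $m$ there is a constant $c(m)$ with the following property. Let $F$ be a square vertical system with $m$ monomials that is neither lacunary nor triangular. Then at least one of the following holds:
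\begin{enumerate}[label=(\roman*)]
\item \textbf{Few zeros:} $D\leq c(m)$.
\item \textbf{Large Galois group:} The zeros split into $k\geq5$ blocks of equal size at most $c(m)$, which the Galois group permutes as $A_k$ or $S_k$.
\end{enumerate}
In particular, if $F$ is solvable by radicals, then $D\leq c(m)$.
\end{theoremalphabetic}

The differences from Esterov's theorem are all necessary (Example~\ref{ex:rational}). With four monomials, the group $A_D$ occurs for every prime $D\geq5$. With five monomials, blocks of size two occur for arbitrarily large $D$. Finally, there are solvable systems with $D=m-1$ for infinitely many $m$.

Both theorems follow from Theorem~\ref{thm:general}, which concerns any dominant map to a torus whose coordinates are products of arbitrary powers of polynomials of bounded degree. For maps in one variable, the statement on composition factors holds with an absolute constant. This is the conjecture of Guralnick and Thompson \cite{GT90}, whose proof was completed by Frohardt and Magaard \cite{FM01}. Decompositions of univariate functions with few terms, or few zeros and poles, are studied in \cite{Zan08,FP11}. For further results on the monodromy of sparse and restricted families, see \cite{EL22,BBBY26}.

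The usual route to a large Galois group is to find a transposition, and the example of $A_D$ shows that none need exist. Our proof has two other ingredients. The first is geometric. Restricting to a one-parameter subgroup gives a curve over a valued field. Its genus is unbounded, but its Berkovich skeleton has bounded size, so the Galois group is generated by boundedly many local groups, linked by large abelian subgroups. The second is the comparison of fixed point ratios with the Riemann--Hurwitz formula, an idea that we take from \cite{GT90}. Applied at each vertex of the skeleton, it shows that a large primitive group that is not of alternating type would have a subgroup with a large center, and this forces it to be affine.

We point out two limitations. The proof uses the classification of finite simple groups, and we do not compute $c(m)$. Hence the results constrain systems whose root count is large compared with the number of monomials, and they do not determine the group of a given small system.

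\subsubsection*{Critical points in optimization:} The critical points in $(\CC^*)^n$ of a Laurent polynomial $a^\top x^M$ are the zeros of the vertical system $M(a\star x^M)$. Theorems~\ref{thmA} and~\ref{thmB} therefore apply to the critical points of generic fewnomials, uniformly in the degree.

\subsubsection*{Steady states of reaction networks:} The steady states of a mass-action system in a compatibility class are the zeros of a vertical system augmented by linear equations \cite{FHP25}. By Remark~\ref{rem:augmented}, the theorems apply to them, with constants that depend only on the numbers of species and reactions.

\medskip
Section~\ref{sec:torus} develops the theory for maps to a torus, and Section~\ref{sec:vertical} applies it to vertical systems. The required result on permutation groups is proved in Appendix~\ref{app:groups}.

\subsection*{Notation and conventions}
For $x\in(\CC^*)^n$, the vector $x^M$ has entries $\prod_i x_i^{M_{ij}}$, and $t^\lambda=(t^{\lambda_1},\ldots,t^{\lambda_m})$. We write $\fix(g)$ for the number of fixed points of a permutation $g$. Several proofs consider a sequence of examples with degree $D\to\infty$. We omit the index, pass to subsequences freely, and use $O(\cdot)$, $o(\cdot)$ and the word \emph{bounded} with respect to the sequence.

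\section{Monodromy of maps to a torus}\label{sec:torus}

\subsection{Framework}
Fix positive integers $d$ and $h$. Let $X\subseteq\CC^d$ be the complement of a hypersurface of degree at most $h$, and let
\[\pi\colon X\to T:=(\CC^*)^d\]
be a dominant morphism. Its coordinates $y_1,\ldots,y_d$ are, up to scalars, Laurent monomials in the irreducible factors of a squarefree equation $g$ of the hypersurface. The exponents are unrestricted. The forms $g\,dy_i/y_i$ have polynomial coefficients of degree less than $h$. Hence, the locus $X^\circ$ where $\pi$ is \'etale is the complement of a hypersurface of degree at most $(d+1)h$.

An \term{intermediate cover} is the normalization $Y$ of $T$ in a field between $\CC(T)$ and $\CC(X)$. Since $X$ is normal, $\pi$ factors through $Y$. A \term{factor} of $\pi$ is a map $Y\to Y'$ of intermediate covers. Its \term{group} is the Galois group of the normal closure of $\CC(Y)/\CC(Y')$, acting on the $D=\deg(Y/Y')$ conjugates of $\CC(Y)$. The factor is \term{primitive} if this action is primitive.

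\begin{theorem}\label{thm:general}
There is a constant $c=c(d,h)$ such that the following holds for the group $G$ of every primitive factor $Y\to Y'$ of degree $D>c$.
\begin{enumerate}[label=(\roman*)]
\item Either $G$ is of affine type with point stabilizers of order at most $c$, or $A_k^r\leq G\leq S_k\wr S_r$ in the product action on $\{1,\ldots,k\}^r$, with $r\leq c$.
\item If $Y'=T$, then $G$ is cyclic of prime order or contains $A_D$.
\end{enumerate}
\end{theorem}

The group theory enters through the next statement, proved in Appendix~\ref{app:groups}.

\begin{proposition}\label{prop:groups}
Fix $d$ and $N$. Consider a sequence of primitive groups $G$ of degree $D\to\infty$, each with an abelian subgroup $\Gamma$ that is generated by $d$ elements and has at most $N$ orbits. Along a subsequence, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item For a fixed $r$, we have $A_k^r\leq G\leq S_k\wr S_r$ acting on $\{1,\ldots,k\}^r$, and $\Gamma\leq S_k^r$.
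\item $G$ has a unique minimal normal subgroup, which is abelian or has trivial centralizer. Moreover:
\begin{itemize}
\item[(P1)] every nonidentity element moves at least $D/3$ points;
\item[(P2)] for each $\delta>0$, the elements fixing at least $\delta D$ points have bounded order.
\end{itemize}
\end{enumerate}
\end{proposition}

\subsection{Covers of log general type}
Let $\lambda\subseteq T$ be a one-dimensional subtorus. An intermediate cover $Y$ is \term{unramified along $\lambda$} if every component of the branch divisor of $Y\to T$ is $\lambda$-invariant.

For a $d$-dimensional variety $U$, let $\vol(U)$ be the volume of the log canonical divisor on a simple normal crossing compactification of a resolution of $U$. We use the following facts.
\begin{itemize}
\item[(V1)] If $U\to U'$ is a dominant morphism of finite degree $b$, then $\vol(U)\geq b\vol(U')$, with equality if the morphism is finite \'etale. This is the logarithmic ramification formula.
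\item[(V2)] If $U\subseteq\CC^d$ is the complement of a hypersurface of degree $h$, then $\vol(U)\leq h^d$. Indeed, its logarithmic $j$-canonical forms embed in the polynomials of degree at most $jh$.
\item[(V3)] There is $v_d>0$ such that $\vol(U)>0$ implies $\vol(U)\geq v_d$ \cite[Theorem~1.3]{HMX14}.
\item[(V4)] If $Y$ is normal and finite over $T$ and $\vol(Y)=0$, then an \'etale cover of $Y$ is a bundle whose fibers map by isogenies onto the cosets of a nontrivial subtorus \cite[Theorem~27]{Kaw81}. In particular, $Y$ is unramified along some $\lambda$.
\end{itemize}

\begin{lemma}\label{lem:volume}
There is $c_1=c_1(d,h)$ with the following property. If an intermediate cover $Y$ is not unramified along any $\lambda$, then $\deg(X/Y)\leq c_1$. If in addition $Y\to T$ is Galois, then $\deg\pi\leq c_1$.
\end{lemma}
\begin{proof}
Put $c_1=((d+1)h)^d/v_d$. By (V4) and (V3), we have $\vol(Y)\geq v_d$, so the first claim follows from (V1) and (V2).

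Suppose that $Y\to T$ is Galois with branch divisor $B$. Every divisor of $Y$ above $B$ is ramified. Since $X^\circ\to T$ is \'etale and factors through $Y$, it maps into $T\setminus B$. The preimage of $T\setminus B$ in $Y$ has positive volume and is finite \'etale over $T\setminus B$. Hence $\vol(T\setminus B)\geq v_d$. Now apply (V1) and (V2) to $X^\circ\to T\setminus B$.
\end{proof}

\subsection{A skeleton of bounded size}\label{subsec:skeleton}
Let $Y\to Y'$ be a factor with group $G$ acting on a set $\Omega$ of size $D$, and suppose that $Y'$ is unramified along $\lambda$. Choose coordinates so that $T=\lambda\times T'$, where $T'$ has coordinates $y_2,\ldots,y_d$. Let $E$ be the algebraic closure of $\CC(T')$ in $\CC(Y')$.

The generic fiber of $Y'\to T'$ is a geometrically connected finite \'etale cover of $\GG_{m,E}$, hence a Kummer cover. It is therefore a copy of $\GG_{m,E}$ with a coordinate $t$, and $\CC(Y')=E(t)$. We write $G_\lambda$ for the monodromy group of $Y$ over $\overline E(t)$. It is a normal subgroup of $G$.

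In this subsection and the next we assume $d\geq2$. For $d=1$, one first multiplies $X$ and $T$ by $\CC^*$, which changes none of the groups. Choose $\QQ$-linearly independent real numbers $\eta_2,\ldots,\eta_d$. There is a unique valuation on $\CC(T')$, trivial on $\CC$, with $v(y_j)=\eta_j$. Let $K_0$ be the completion, and let $K$ be the completion of $E$ at some extension of this valuation. The field $K$ has residue field $\CC$ and value group isomorphic to $\ZZ^{d-1}$. Let $\Pi$ be its absolute Galois group and $\overline K$ its completed algebraic closure.

Pulling back $X^\circ\to Y\to Y'$ gives maps of curves
\[Z\longrightarrow Y_K\longrightarrow\GG_{m,K}.\]
The composite, which we also call $t$, is \'etale, and we denote its degree by $D_Z$. Let $H$ be the monodromy group of $Y_K$ over $K(t)$, so that $G_\lambda\leq H\leq G$.

We use standard facts about Berkovich curves \cite{Ber90,ABBR15}. A point $z$ of type 2 has a smooth projective \term{residue curve} $C_z$ over $\CC$, whose closed points correspond to the branches at $z$. A \term{geometric} point is a point over $\overline K$. The next lemma is a quantitative form of the toroidal skeleton \cite{Thu07}.

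\begin{lemma}\label{lem:skeleton}
There is $N=N(d,h)$ such that $Z^\an$ contains a graph $\Sigma$ with at most $N$ vertices and at most $N$ edges, possibly unbounded, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Over $\overline K$, each edge becomes a single $\Pi$-orbit of skeleta of open annuli or punctured discs. The complement of the preimage of $\Sigma$ is a disjoint union of open discs.
\item Let $z\in\Sigma$ be of type 2, and let $C_z^\circ\subseteq C_z$ be the complement of the branches along $\Sigma$. Then $\chi(C_z^\circ)\geq-N$, and the residue curve at any geometric point above $z$ is \'etale over $C_z^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The varieties $X^\circ$ form a family of finite type. By resolving singularities over generic points of the base, spreading out, and using Noetherian induction, we find $N$ such that each $X^\circ$ has a simple normal crossing compactification with at most $N$ strata, whose open one-dimensional strata have Euler characteristic at least $-N$.

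The curve $Z$ is a union of components of $X^\circ\times_{T'}K_0$. The analytification of the latter consists of the semivaluations $v$ on $X^\circ$ that are trivial on $\CC$ and satisfy $v(y_j)=\eta_j$ for $j\geq2$. Each $v$ has a center in the compactification. Let $z_1,\ldots,z_\kappa$ be local equations of the boundary components through the center. Since the $y_j$ are units on $X^\circ$, we can write $y_j=u_jz^{A_j}$ with local units $u_j$ and an integer matrix $A$ with $d-1$ rows. Then $\eta=A\,(v(z_i))_i$, and the independence of the $\eta_j$ forces $A$ to have rank $d-1$. So $\kappa\geq d-1$.

At a closed point, the units of the completed local ring form a divisible group. After multiplying the $z_i$ by such units, we may therefore assume $y_j=z^{A_j}$. The semivaluations centered at that point form an open polydisc. There are three cases.
\begin{itemize}
\item The center is the generic point of a one-dimensional stratum. The values $v(z_i)$ are determined by $\eta$ and are independent, so $v$ is the corresponding monomial valuation. These points are the vertices of $\Sigma$, and $C_v^\circ$ is the open stratum.
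\item The center is a closed point of an open one-dimensional stratum. Then $z_1,\ldots,z_{d-1}$ generate a finite extension of $K_0$, and the remaining coordinate identifies the set of such $v$ with an open disc over this extension.
\item The center is a zero-dimensional stratum. Choose a basis of the monomials in $z_1,\ldots,z_d$ whose first $d-1$ elements span the saturation of the row lattice of $A$. These generate a finite extension of $K_0$. The conditions $v(z_i)>0$ confine the value of the last basis element to an interval. So the set of such $v$, if nonempty, is an open annulus or punctured disc over this extension. Its skeleton is an edge of $\Sigma$.
\end{itemize}
This proves (i). At a vertex, the geometric residue curves are obtained by solving $\xi^A=u^{-1}$ on the stratum, so they are \'etale over $C_z^\circ$. At an interior point of an edge, we have $C_z^\circ=\CC^*$, and the geometric residue curves are Kummer covers of it. This proves (ii).
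\end{proof}

We view the Berkovich line as a tree with $\infty$ at the top. A path is \term{vertical} if the radius is strictly monotone along it. For $p\in\GG_{m,K}^\an$, let $f(p)$ be the number of geometric points above $p$.

\begin{lemma}\label{lem:etale}
The map $t$ sends each disc in Lemma~\ref{lem:skeleton}(i) isomorphically onto an open disc not containing $0$. It sends each edge $\varepsilon$ of $\Sigma$ homeomorphically onto a vertical path, and the radius tends to $0$ or $\infty$ along an unbounded end. There is a number $w_\varepsilon$ such that the local degree of $t$ at the point of $\varepsilon$ above $p$ is $w_\varepsilon/f(p)$.
\end{lemma}
\begin{proof}
Let $u$ be a coordinate on a geometric disc or annulus. The derivative $dt/du$ has no zeros, so one of its terms $bu^{j-1}$ dominates everywhere. Here $j\neq0$, since a derivative has no residue, and $j=1$ on a disc. Nonzero integers have absolute value one, so $t-t_0$ is dominated by $bu^j/j$, where $t_0$ is the constant term of $t$. This gives the first two claims, because $t$ is a unit. The local degree along each geometric annulus is $|j|$. The conjugate annuli are evenly distributed over the $f(p)$ conjugates of $p$, which gives the last claim.
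\end{proof}

\subsection{Local monodromy}
Assume that $H$ is transitive on $\Omega$. A fixed compatible choice of roots of unity singles out a generator of each inertia group of the geometric Galois closure of $Y_K\to\GG_{m,K}$. We call the nontrivial ones the \term{inertia generators}. They generate $G_\lambda$. Those at points other than $0$ and $\infty$ are called \term{interior}.

\begin{proposition}\label{prop:local}
With $N$ as in Lemma~\ref{lem:skeleton}, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $H$ has an abelian subgroup $\Gamma$ that is generated by $d$ elements and has at most $N$ orbits. Together with the interior inertia generators, it generates $H$.
\item The inertia generators form at most $N+2$ conjugacy classes in $H$. Each interior inertia generator $\sigma$ lies in an abelian subgroup, at most $N$ of whose orbits cover the points moved by $\sigma$.
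\item If \textup{(P1)} and \textup{(P2)} hold for $H$ along a sequence with $D\to\infty$, then $\Gamma$ has a subgroup of bounded index that is central in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\overline\T$ be the convex hull in the geometric Berkovich line of $0$, $\infty$ and the branch points of $Y_K$, with these endpoints removed. Its vertices are its points of valence at least three. Let $\T=\overline\T/\Pi$, with the images of these vertices and edges. A vertex of $\T$ may have valence two. The function $f$ is constant on each edge $e$ of $\T$, and we write $f(e)$ for its value.

In residue characteristic zero, finite \'etale covers of geometric open discs are trivial, and connected ones of open annuli are Kummer \cite[Section~6.3]{Ber93}. Hence, the preimage of $\T$ in the Galois closure of $Y_K$ is a connected graph. Lift $\T$ to a subtree of this graph, and let $H_v$ and $H_e$ be the stabilizers of the lifted vertices and edges. We record their standard properties.
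\begin{itemize}
\item The groups $H_v$ and $H_e$ generate $H$, since the graph is connected with quotient $\T$.
\item The orbits of $H_v$ or $H_e$ on $\Omega$ correspond to the points of $Y_K^\an$ above $v$ or above a point of $e$. Their sizes are the local degrees.
\item $H_e$ is abelian and generated by $d$ elements. Indeed, it is the decomposition group at a point of type 3, whose completed residue field has value group $\ZZ^d$ and residue field $\CC$. We let $\gamma_e\in H_e$ generate the cyclic decomposition group of the geometric cover along $e$.
\item The inertia subgroup $I_v$ is central in $H_v$, since ramification is tame and $\CC$ contains all roots of unity. It lies in $H_e$ for each edge $e$ at $v$. The index $[H_e:I_v]$ is the ramification index of the Galois cover of $C_v$ at the branch given by $e$.
\end{itemize}

\emph{Step 1: Essential points.} Let $p$ be a point of type 3 on an edge $e$. Call a point of $Z^\an$ above $p$ \emph{essential} if it lies on $\Sigma$. By Lemma~\ref{lem:etale}, there are at most $N$ essential points.

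If $e$ lies on the path from $0$ to $\infty$, then all points above $p$ are essential, because an open disc avoiding $0$ misses this path. We take $\Gamma=H_e$ for such an edge. The quotient of $H$ by the interior inertia generators is the group of an \'etale Galois cover of $\GG_{m,K}$. Such a cover has only one point above $p$, so $\Gamma$ maps onto this quotient. This proves (i).

Otherwise, fix a geometric point $\bar p$ above $p$ and a branch point $b$ below $\bar p$, with inertia generator $\sigma$. Each geometric point above $\bar p$ that is off the skeleton lies in its own disc, which maps isomorphically onto a disc containing $b$. Moreover, every point of $Z$ above $b$ lies over an unramified point of $Y_K$. Therefore
\begin{equation}\label{eq:inessential}
\sum_{z\text{ inessential above }p}\deg_z(t)\ \leq\ \frac{\fix(\sigma)}{D}\,D_Z .
\end{equation}
In particular, essential points exist. Applying this to points $p$ tending to $b$, we find an edge of $\Sigma$ whose image has $b$ as its lower end. So there are at most $N$ branch points in $\GG_{m,K}$ up to conjugacy by $\Pi$, and at most $N+2$ classes of inertia generators.

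If $e$ is the edge ending at $b$, we may take $\sigma=\gamma_e$. An inessential point lies over an $H_e$-orbit on which $\sigma$ has a fixed point. As $H_e$ is abelian, $\sigma$ fixes that whole orbit. This proves (ii).

\emph{Step 2: The edge groups.} From now on, assume (P1) and (P2). By Step 1, above every $p$ there is an essential point of local degree at least $D_Z/3N$. Its image in $Y_K^\an$ corresponds to an $H_e$-orbit of size at least $D/3N$. By (P2), the kernel of $H_e$ on this orbit has bounded exponent. It is abelian and generated by $d$ elements, so it has bounded order. Thus
\begin{equation}\label{eq:edge_groups}
D/3N\leq|H_e|=O(D).
\end{equation}

\emph{Step 3: The tree $\T$ has boundedly many vertices.} It has at most $N+2$ ends, so it suffices to count the vertices of valence two on a downward path. Along such a path, $f(e)$ is nondecreasing. It at least doubles at each vertex of valence two, because the corresponding vertex of $\overline\T$ has at least two downward branches, all conjugate. By Step 2 and Lemma~\ref{lem:etale}, for each $e$ there is an edge $\varepsilon$ of $\Sigma$ with
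\[D_Z/3N\leq w_\varepsilon/f(e)\leq D_Z .\]
So all values $f(e)$ lie in $N$ intervals, each with ratio $3N$ between its endpoints. This bounds the number of doublings.

\emph{Step 4: The inertia groups satisfy $D=O(|I_v|)$.} Suppose instead that $|I_v|=o(D)$ for some vertex $v$. Choose $p$ on an edge at $v$, so close to $v$ that no vertex of $\Sigma$ maps between $p$ and $v$. Follow the edge of $\Sigma$ through the essential point of Step 2 to a point $z\in\Sigma$ above $v$. The image of $z$ in $Y_K^\an$ corresponds to an $H_v$-orbit $O$ with $|O|\geq D/3N$. The residue curve at this image has degree at least $|O|/|I_v|$ over $C_v$. Hence
\[\nu:=\deg(C_z/C_v)\longrightarrow\infty .\]

Fix a geometric point $\bar v$ above $v$, with residue curve $P\cong\mathbb{P}^1$. Its stabilizer in $\Pi$ acts on $P$ through a finite group that fixes the upward branch. This group is therefore cyclic, say of order $\mu$, and acts freely outside two points. The quotient is $C_v$.

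Let $\overline C$ be the disjoint union of the residue curves at the geometric points above both $z$ and $\bar v$. Let $\overline C{}^\circ$ be the preimage of $C_z^\circ$. Put $\bar\nu=\deg(\overline C/P)$, so that $\deg(\overline C/C_z)=\mu\bar\nu/\nu$. For $q\in P$, define $\alpha_q\in[0,1]$ by letting $(1-\alpha_q)\bar\nu$ be the number of points of $\overline C{}^\circ$ above $q$.

The map $\overline C{}^\circ\to P$ is \'etale by Lemma~\ref{lem:etale}, and $\overline C{}^\circ\to C_z^\circ$ is finite \'etale by Lemma~\ref{lem:skeleton}(ii). Computing $\chi(\overline C{}^\circ)$ through both maps gives $\bar\nu\,(2-\sum_q\alpha_q)=(\mu\bar\nu/\nu)\,\chi(C_z^\circ)$. Therefore
\begin{equation}\label{eq:RH}
\sum_{q\in P}\alpha_q\ \leq\ 2+\frac{\mu N}{\nu}.
\end{equation}

Now let $q$ be a branch along $\overline\T$, lying over an edge $e$. Let $\mu_q\in\{1,\mu\}$ be the order of its stabilizer in the cyclic group. Ramification indices are multiplicative, so $[H_e:I_v]\leq\mu_q\ord(\gamma_e)$. The left-hand side tends to infinity by \eqref{eq:edge_groups}.

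If $\mu_q$ is bounded, then $\ord(\gamma_e)\to\infty$, and (P2) gives $\fix(\gamma_e)=o(D)$. The points of $\overline C{}^\circ$ above $q$ lie over unramified points of the residue curves of $Y_K$, and these correspond to fixed points in $O$ of a conjugate of $\gamma_e$. It follows that
\[\alpha_q\geq1-\fix(\gamma_e)/|O|=1-o(1).\]
There are at least three branches along $\overline\T$ at $\bar v$. If $\mu\leq2$, the estimate applies to all of them, which contradicts \eqref{eq:RH}. If $\mu\geq3$, one of them has a free orbit, and the estimate applies to the $\mu$ points of this orbit. Then \eqref{eq:RH} gives $\mu(1-o(1))\leq2$, again a contradiction.

\emph{Step 5: Conclusion.} By Step 4 and \eqref{eq:edge_groups}, the group $I_v$ has bounded index in $H_e$ whenever $e$ is an edge at $v$. Since $\T$ is connected and has boundedly many vertices, $\Gamma\cap\bigcap_vI_v$ has bounded index in $\Gamma$. This subgroup commutes with every $H_v$ and every $H_e$, so it is central in $H$.
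\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We consider a sequence of primitive factors with $D\to\infty$ and fixed $d,h$. It suffices to show that the conclusion holds along a subsequence, with some constant.

\begin{proof}[Proof of \textup{(i)}]
We use induction on $d$. By Lemma~\ref{lem:volume}, for large $D$ the cover $Y'$ is unramified along some $\lambda$. Use the notation of Section~\ref{subsec:skeleton}.

Suppose first that $G_\lambda$ is trivial, which requires $d\geq2$. Then $\CC(Y)=E_1(t)$ for a finite extension $E_1/E$ with the same group $G$. Let $X_1$ be a generic hyperplane section of $X$. The map $X_1\to T'$ is dominant. As $E_1\subseteq\CC(X)$ is finite over $\CC(T')$, restriction embeds it in $\CC(X_1)$. So $E_1/E$ is a primitive factor of $X_1\to T'$, and the induction hypothesis applies.

Suppose now that $G_\lambda$ is nontrivial. As a normal subgroup of a primitive group, it is transitive, and hence so is $H$. By Proposition~\ref{prop:local}(i), we can apply Proposition~\ref{prop:groups} to $G$. In case (a), we are done.

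In case (b), Proposition~\ref{prop:local}(iii) gives a subgroup $A\leq\Gamma$ with $D=O(|A|)$ that is central in $H$. The minimal normal subgroup $V$ of $G$ lies in $G_\lambda$, so $A$ centralizes it. Thus $V$ is abelian. It is then an elementary abelian $p$-group of order $D$ and is its own centralizer, so $A\leq V$. Since $A$ is generated by $d$ elements and has bounded index in $V$, we get $p\to\infty$ and eventually $A=V$. It follows that
\begin{equation}\label{eq:HV}
G_\lambda=H=V .
\end{equation}
By Proposition~\ref{prop:local}(ii), there are now at most $N+2$ inertia generators. They generate $V$, and $G$ permutes them by conjugation, because the roots of unity lie in the ground field. Hence $|G/V|\leq(N+2)!$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
As before, we may assume $d\geq2$. Choose $\lambda$ so that no component of the branch divisor of $Y\to T$ is $\lambda$-invariant. We claim that $H=G$.

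Let $L$ be the normal closure of $\CC(Y)/\CC(T)$, and let $L_0$ be the algebraic closure of $\CC(T')$ in $L$. The branch divisor of $L_0(t)\subseteq L$ is $\lambda$-invariant, hence empty. By purity of the branch locus, $L_0$ is the function field of an isogeny onto $T'$. The valuation given by $\eta$ extends uniquely to such a field. Therefore $L\otimes_{\CC(T')}K_0$ is a domain, which proves the claim.

Apply Propositions~\ref{prop:local} and~\ref{prop:groups}. In case (b), the primitive group $G=H$ has nontrivial center, so it is cyclic of prime order. In case (a), we must show that $r=1$.

Suppose $r\geq2$. The group $G$ permutes the $r$ coordinates transitively, while $\Gamma$ fixes each of them. By Proposition~\ref{prop:local}(i), some interior inertia generator $\sigma$ sends a coordinate $i$ to a coordinate $j\neq i$. Then $\fix(\sigma)\leq D/k$. Let $\Gamma'\ni\sigma$ be the abelian group of Proposition~\ref{prop:local}(ii), and put $\Gamma_0=\Gamma'\cap S_k^r$ and $N'=r!\,N$. At most $N'$ orbits of $\Gamma_0$ cover all but $D/k$ points.

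Projecting the largest of these orbits, we find a $\Gamma_0$-orbit $O$ on the $i$-th coordinate with $|O|\geq k/2N'$. The element $\sigma$ maps it equivariantly to an orbit $O'$ on the $j$-th coordinate. The set
\[W=\{\omega:\omega_i\in O,\ \omega_j\in O'\}\]
has at least $D/(2N')^2$ points. An element of $\Gamma_0$ that fixes $\omega_i$ fixes $O$ and $O'$ pointwise. So each $\Gamma_0$-orbit in $W$ has at most $k^{r-1}=D/k$ points, and $|W|\leq(N'+1)D/k$. This is impossible as $k\to\infty$.
\end{proof}

\section{Vertically parametrized systems}\label{sec:vertical}

\subsection{Composition factors}
Let $F=C(a\star x^M)$ be a generically consistent square vertical system. Its incidence variety over $(\CC^*)^m$ is isomorphic to
\[X=\big(\ker(C)\cap(\CC^*)^m\big)\times(\CC^*)^n\]
through $w=a\star x^M$; see \cite[Theorem~3.1]{FHP25}. The projection to parameter space becomes
\[\pi\colon X\to(\CC^*)^m,\qquad(w,x)\mapsto w\star x^{-M}.\]
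The \term{Galois group} of $F$ is the group of this map. The variety $X$ is the complement of at most $2m$ hyperplanes in $\CC^m$, so Section~\ref{sec:torus} applies with $(d,h)=(m,2m)$.

\begin{theorem}\label{thm:composition}
There is a constant $c(m)$ such that every nonabelian composition factor of the group of any factor of $\pi$, and in particular of the Galois group of $F$, is alternating or has order at most $c(m)$.
\end{theorem}
\begin{proof}
For primitive factors, this is immediate from Theorem~\ref{thm:general}(i). Any factor is a composite of primitive ones. For a composite of two maps, the kernel of the action on the fibers of the lower map is a subdirect product of copies of a normal subgroup of the group of the upper map. Hence, each composition factor of the group of a composite occurs in the group of one of the two maps (cf.\ \cite[Section~2]{GT90}).
\end{proof}

\subsection{The main theorem on solvability}
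Suppose that the column matroid of $C$ has $s$ connected components. Let $U\cong(\CC^*)^s$ be the torus of vectors that are constant on each component. It preserves $\ker(C)$. Put
\[X_F=\big(\ker(C)\cap(\CC^*)^m\big)/U,\qquad T_F=(\CC^*)^m\big/\big(U\cdot\{x^M:x\in(\CC^*)^n\}\big).\]
The variety $X_F$ is the complement of at most $m$ hyperplanes in an affine space of dimension $d=m-n-s$. We call the natural map $X_F\to T_F$ the \term{Gale dual map}.

Assume that $F$ is not lacunary. Then the homomorphism $U\times(\CC^*)^n\to(\CC^*)^m$ given by $(u,x)\mapsto u\star x^M$ is injective. So $T_F$ is a torus of dimension $d$, and $x\mapsto[a\star x^M]$ is a bijection from the zeros of $F_a$ to the fiber of the Gale dual map over $[a]$. As $(\CC^*)^m\to T_F$ has connected fibers, the Gale dual map has degree $D$ and its group is the Galois group of $F$.

\begin{theorem}\label{thm:abel}
There is a constant $c(m)$ with the following property. If $F$ is neither lacunary nor triangular and $D>c(m)$, then the Galois group preserves a partition of the zeros into $k\geq5$ blocks of equal size at most $c(m)$, and acts on the blocks as $A_k$ or $S_k$.
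\end{theorem}
\begin{proof}
We may assume $D>1$, so that $d\geq1$. Let $Y\neq T_F$ be a minimal intermediate cover of the Gale dual map, and let $k$ be its degree.

Suppose that $Y$ is unramified along a one-dimensional subtorus. Lift a generator of its cocharacter lattice to $\lambda_0\in\ZZ^m$, and put $\lambda=k!\,\lambda_0$. For generic $a$, the pullback of $Y$ along $t\mapsto[a\star t^{\lambda_0}]$ is an \'etale cover of $\CC^*$. Its pullback along $t\mapsto[a\star t^\lambda]$ therefore splits into $k\geq2$ disjoint sheets. The curve \eqref{eq:curve} dominates each sheet, so it is reducible. This contradicts the assumption that $F$ is not triangular.

Lemma~\ref{lem:volume} now gives $D/k\leq c_1(d,m)$, and shows that $Y\to T_F$ is not Galois when $D>c_1(d,m)$. The fibers of $X_F\to Y$ form $k$ blocks of size $D/k$. If $D$ is large in terms of $m$, then so is $k$. By Theorem~\ref{thm:general}(ii), the primitive group acting on the blocks then contains $A_k$.
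\end{proof}

\begin{remark}\label{rem:augmented}
Consider a square augmented system $(C(a\star x^M),\,Lx-b)$ with $\ell$ linear equations. The system
\[\big(C(a\star x^M),\ L(a'\star x)-b\big)\]
with parameters $(a,a',b)$ is vertical and has $m+n+\ell$ monomials. The substitution $x\mapsto a'\star x$, together with a monomial change of $a$, identifies it with the augmented system and $n$ unused parameters. The two systems thus have the same Galois group. So Theorem~\ref{thm:composition} holds for augmented systems, and Theorem~\ref{thm:abel} holds whenever this vertical system is neither lacunary nor triangular.
\end{remark}

\subsection{Examples}

\begin{example}\label{ex:rational}
Let $m\geq3$ and $\varphi(z)=\prod_{i=1}^{m-1}(z-p_i)^{b_i}$, where the $p_i$ are distinct and the $b_i$ are integers with greatest common divisor one. Choose $C$ with
\[\ker(C)=\{(z_0,\,z-p_1z_0,\,\ldots,\,z-p_{m-1}z_0):z_0,z\in\CC\}.\]
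Choose $M$ so that its rows and $(1,\ldots,1)$ form a basis of the lattice orthogonal to $(-\sum b_i,b_1,\ldots,b_{m-1})$. The resulting system is not lacunary, and its Gale dual map is $\varphi$. It is not triangular, since the curve $\varphi(z)=bt^j$ is irreducible for all $b\in\CC^*$ and $j\neq0$. We obtain the following examples, up to scaling $\varphi$.
\begin{enumerate}[label=(\roman*)]
\item For a prime $D\geq5$, let $\varphi=(1-z)^{D-2}\big(1+(D-2)z+\binom{D-1}{2}z^2\big)$, so that $m=4$. The derivative is a constant multiple of $z^2(1-z)^{D-3}$. The monodromy group is therefore generated by a $3$-cycle, a $(D-2)$-cycle and a $D$-cycle. It is primitive, contains a $3$-cycle and consists of even permutations, so it is $A_D$.
\item Let $\varphi=(z^2-1)^b(z^2-4)$ with $b\geq1$, so that $m=5$ and $D=2b+2$. The symmetry $z\mapsto-z$ gives blocks of size two.
\item Let $\varphi$ be a Chebyshev polynomial of odd prime degree $D$, so that $m=D+1$. The Galois group is dihedral. Hence, the constant in Theorem~\ref{thm:abel} must grow with $m$.
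\end{enumerate}
\end{example}

\begin{example}\label{ex:all_groups}
Let $G$ be any finite group, acting faithfully and linearly on $\CC^d$. We use Dade's construction of invariants (see \cite{Sta79}). For generic linear forms $\ell_1,\ldots,\ell_d$, the invariants $y_i=\prod_{g\in G}\ell_i\circ g$ have no common zero other than the origin, so they are algebraically independent.

Let $m=d|G|$, and let $\ker(C)$ be the image of $z\mapsto(\ell_i(gz))_{i,g}$. Let the rows of $M$ form a basis of the lattice of vectors whose entries sum to zero for each fixed $i$. The zeros of $C(a\star x^M)$ then correspond to the solutions of $y_i(z)=\prod_ga_{i,g}$ for $i=1,\ldots,d$. The field generated by a generic zero is thus Galois, with group $G$, over an intermediate field. Passing to the fixed field of a point stabilizer, we see that every finite primitive permutation group is the group of a factor of some vertical system. In particular, the constant in Theorem~\ref{thm:composition} cannot be independent of $m$.
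\end{example}

\appendix
\section{Primitive groups with large abelian subgroups}\label{app:groups}

In this appendix we prove Proposition~\ref{prop:groups}. Note that $|\Gamma|\geq D/N$. We write $g(r)=e^{o(r)}$ for the largest order of an element of $S_r$. By the O'Nan--Scott theorem \cite{LPS88}, we may assume that all groups in the sequence are of one of the four kinds below. In the last three, the socle is $S^r$ for a nonabelian simple group $S$.

\subsection*{Affine groups}
Here $D=p^j$, and the translations form the unique minimal normal subgroup. A nonidentity element with a fixed point is conjugate to a linear map whose fixed space has some codimension $\kappa\geq1$. This gives (P1). If the element fixes $\delta D$ points, then $p^\kappa\leq1/\delta$. Its minimal polynomial has degree at most $\kappa+1$, so its order is at most $p^{\kappa+1}\leq\delta^{-2}$. This gives (P2).

\subsection*{Diagonal, compound diagonal and twisted wreath types}
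We include here the groups with two minimal normal subgroups. In all these cases, $G\leq\Aut(S)\wr S_r$ and $D\geq|S|^{r/2}$. We show that they do not occur.

If $|S|$ is bounded, then $r\to\infty$ and $|\Gamma|\leq(|\Aut(S)|\,g(r))^d=o(D)$. Suppose $|S|\to\infty$. Abelian subgroups of $S$ have order at most $2|S|^{1/3}$, by \cite{Vdo99} and by inspection for $\mathrm{PSL}_2(q)$. Also $|\Out(S)|=O(\log|S|)$ \cite[Chapter~5]{KL90}, and abelian subgroups of $S_r$ have order at most $2^r$. Thus $|\Gamma|\leq(4|\Out(S)|\,|S|^{1/3})^r=o(D)$. Both estimates contradict $|\Gamma|\geq D/N$.

\subsection*{Almost simple groups}
We show that either $G$ is $A_D$ or $S_D$ in its natural action, or (P1) and (P2) hold.

Suppose $S=A_k$. Then $|\Gamma|\leq g(k)^d=e^{o(k)}$. A subgroup that is transitive on $k$ letters and does not contain $A_k$ has index exponential in $k$; in the primitive case, this is Bochert's bound \cite{DM96}. So $G$ acts on the subsets of some size $\ell\leq k/2$. An abelian group has at least $k$ orbits on ordered pairs of letters, since it has $|O|$ orbits on $O\times O$ for each orbit $O$. By the Livingstone--Wagner theorem \cite{DM96}, the number of orbits on $\ell$-subsets is nondecreasing for $\ell\leq k/2$. If $\ell\geq2$, it follows that $\Gamma$ has at least $(k-N)/2$ orbits, which is impossible. So $\ell=1$.

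Suppose that $S$ is of Lie type over $\mathbb{F}_q$. Liebeck and Saxl \cite[Theorems~1 and~2]{LS91} show that (P1) holds, and that the largest fixed point ratio of a nonidentity element tends to zero as $q\to\infty$. For (P2), we may therefore assume that $q$ is fixed and that $S$ is classical of dimension $n\to\infty$. Then $|\Out(S)|$ is bounded and element orders are at most $q^{O(n)}$, so $D\leq q^{O(n)}$.

By \cite[Theorem~1.3]{LS99}, primitive actions of classical groups other than subspace actions have bounded base size, and so satisfy $|G|\leq D^{O(1)}$. This is impossible here. Hence, $G$ acts on an orbit of subspaces, on an orbit of pairs of subspaces of complementary dimensions, or, for symplectic groups in characteristic two, on quadratic forms.

Let $x$ fix at least $\delta D$ points. Replacing it by a bounded power, we may assume $x\in S$, and we lift it to a linear map. In the first two cases, each point determines a subspace of some dimension $\ell\leq n/2$ in the natural module or its dual. For large $n$ we have $D\geq q^{\ell n/5}$, so $\ell$ is bounded.

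Take the $S$-orbit of a line in one of these subspaces. By Witt's theorem, it contains a proportion of all lines that is bounded below. By double counting, at least a proportion $\delta$ of the lines in this orbit lie in an $x$-invariant $\ell$-space. Each vector in such a space is annihilated by one of boundedly many monic polynomials of degree $\ell$ in $x$. So one of these polynomials has a kernel of bounded codimension. The minimal polynomial of $x$ then has bounded degree, and $x$ has bounded order.

In the last case, the difference of two fixed quadratic forms is the square of a fixed linear form. So the fixed space of $x$ in the dual module has bounded codimension, and again $x$ has bounded order.

\subsection*{Product actions}
Here $G\leq G_1\wr S_r$ acts on $\Delta^r$, where $G_1$ is almost simple and primitive on $\Delta$. The socle is the unique minimal normal subgroup and has trivial centralizer. If $|\Delta|$ were bounded, we would have $|\Gamma|\leq(|\Delta|!\,g(r))^d=o(D)$. So $|\Delta|\to\infty$.

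Suppose that $\Gamma$ has an orbit $I$ of size $\iota\geq2$ on the coordinates. The kernel of its action on $I$ has index $\iota$ and acts in the same way on all coordinates in $I$. This kernel has at least $|\Delta|$ orbits on each pair of these coordinates. So $\Gamma$ has at least $|\Delta|^{\lfloor\iota/2\rfloor}/\iota\geq|\Delta|/3$ orbits, which is impossible. Hence $\Gamma\leq G_1^r$.

The group $\Gamma$ is intransitive on at most $\log_2N$ coordinates. On the remaining coordinates, it acts through a group of exponent dividing $|\Delta|$, and hence of order at most $|\Delta|^d$. So there are eventually at most $d$ of them, and $r$ is bounded. The projection of $\Gamma$ to $G_1$ has at most $N$ orbits, so the almost simple case applies to $G_1$.

If $G_1$ is alternating or symmetric in its natural action, we are in case (a). Otherwise, $G_1$ satisfies (P1) and (P2). An element of $G$ that permutes the coordinates nontrivially fixes at most $D/|\Delta|$ points. For all other elements, the fixed point ratio is the product of the ratios on the coordinates. So $G$ satisfies (P1) and (P2), and we are in case (b). \qed

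\end{document}
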